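# A short elementary proof of the bipartite analogue of Grötzsch's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naserasr and Wang proved, using the Four Colour Theorem, that every signed bipartite planar graph of negative girth at least 6 admits a homomorphism to $(K_{3,3},M)$. We give a short proof by induction. The only outside facts it uses are Euler's formula and the Jordan curve theorem.

## 1. Introduction

A *signed graph* is a finite graph in which each edge is positive or negative. The *sign* of a walk is the product of the signs of its edges. The *negative girth* is the least length of a negative closed walk or, equivalently, of a negative cycle. *Switching* at a vertex reverses the signs of the edges at that vertex, and preserves the sign of every closed walk. A *homomorphism* of signed graphs is a graph homomorphism that preserves the signs of closed walks.

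The signed graph $(K_{3,3},M)$ has parts $\{x_i:i\in\mathbb Z_3\}$ and $\{y_j:j\in\mathbb Z_3\}$. Its edge $x_iy_j$ is negative exactly when $i=j$.

**Theorem 1** (Naserasr and Wang [11]). *Every signed bipartite planar graph of negative girth at least 6 admits a homomorphism to $(K_{3,3},M)$. The girth condition is best possible.*

### Previous proofs

We know of three proofs.

1. The original proof [11] combines Grötzsch's theorem with a signature-packing theorem derived from [3] and [9]. The packing theorem depends on the Four Colour Theorem.

2. Beaudou, Haxell, Nurse, Sen and Wang [1] proved that a simple signed graph that is critical for circular 3-colouring satisfies $2|E|\ge 3|V|-1$. This is the main theorem of their paper, proved by the potential method, a series of forbidden configurations, and discharging. Together with the folding lemma of [9] it gives Theorem 1; see Chen, Naserasr and Sarti [2].

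3. Naserasr [8] recently proved a much more general theorem, building on work of Jafari [5] and a method of Alon, Bucić and Davies used there. For the graphs of Theorem 1 it gives circular chromatic number strictly below 3. The proof passes to the plane dual and uses splitting-off and the fractional Nash-Williams–Tutte theorem. It then chooses edge weights by convex optimisation, minimises an electrical energy, and takes a limit.

### What is new

Our contribution is a shorter and more elementary proof. It follows the plan of the second proof, but replaces the density theorem of [1] by Lemma 2 below, which we prove in about a page.

The saving comes from enlarging the class of objects in the induction. Colours lie in $\mathbb Z_6$, and an edge may forbid *any* single difference or *any* three consecutive differences. A coloured subgraph can then be shrunk to one vertex, and one reduction serves for all vertices of small degree. We need no earlier colouring or packing theorem, no duality, and no linear algebra or analysis.

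For signed graphs Lemma 2 gives $2|E|\ge 3|V|-2$, which is slightly weaker than [1] but more than enough here. We do not recover the stronger conclusions of [8].

The potential method and the overall plan come from Kostochka and Yancey's proof of Grötzsch's theorem [7]. Prescribing forbidden differences edge by edge is the idea of group colouring, due to Jaeger, Linial, Payan and Tarsi [4]. The folding of a face in Section 3 is a case of the argument of [6, 9], and the sharpness example uses a construction of [10]. Both are proved in full below.

## 2. A density lemma

A *constraint graph* is a finite loopless multigraph in which each edge $uv$ carries a constraint
$$\varphi(u)-\varphi(v)\notin F.$$
The set $F\subseteq\mathbb Z_6$ depends on the edge and is of one of two kinds:

- a single element, in which case the edge is *light* and has weight 1;
- three cyclically consecutive elements, in which case the edge is *heavy* and has weight 2.

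Exchanging $u$ and $v$ replaces $F$ by $-F$, which is of the same kind. A *colouring* is a map $\varphi:V\to\mathbb Z_6$ satisfying every constraint. Once one end of an edge is coloured, a light edge forbids one colour at the other end. A heavy edge forbids three consecutive colours there and allows the other three.

A constraint graph is *critical* if it has no colouring but each of its proper subgraphs has one. Every uncolourable constraint graph contains a critical subgraph. Subgraphs need not be induced.

Write $d(v)$ for the total weight of the edges at $v$, and $w(H)$ for the total weight of the edges of $H$. The *potential* of $H$ is
$$\rho(H)=3|V(H)|-w(H).$$
Clearly $\rho(H\cup H')=\rho(H)+\rho(H')-\rho(H\cap H')$.

**Lemma 2.** *Every critical constraint graph $G$ satisfies $\rho(G)\le 2$.*

**Proof.** Let $G$ be a counterexample with the fewest vertices, so that $\rho(G)\ge3$.

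**Claim 1.** *Every proper subgraph of $G$ with at least two vertices has potential at least 4.*

Choose such a subgraph $H$ of least potential, and suppose $\rho(H)\le3$. A proper spanning subgraph has potential greater than $\rho(G)$, so $H$ misses a vertex. By minimality, $H$ is then induced. Fix a colouring $h$ of $H$.

Form $G'$ by deleting the edges of $H$ and identifying its vertices into one vertex $s$. Consider an edge $uv$ with $u\notin V(H)$, $v\in V(H)$ and constraint $\varphi(u)-\varphi(v)\notin F$. It becomes an edge $us$ of the same weight, with constraint
$$\varphi(u)-\varphi(s)\notin F+h(v).$$
A colouring of $G'$ would give a colouring of $G$, by setting $\varphi(v)=\varphi(s)+h(v)$ on $H$. So $G'$ contains a critical subgraph $K$, and $\rho(K)\le2$ by the choice of $G$. Moreover $K$ contains $s$, because $G'-s$ is a proper subgraph of $G$.

Replacing $s$ by $H$ turns $K$ into a subgraph $H'$ of $G$ with
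$$\rho(H')=\rho(K)-3+\rho(H)<\rho(H)\le\rho(G).$$
Thus $H'$ is proper and contradicts the choice of $H$. This proves Claim 1.

**Claim 2.** *If $d(v)\le5$, then the edges at $v$ are one heavy edge $vx$ and three light edges $vz_1,vz_2,vz_3$, with each $z_i\ne x$. Moreover, $G-v$ has pairwise edge-disjoint subgraphs $H_1,H_2,H_3$ such that $x,z_i\in V(H_i)$ and $\rho(H_i)=4$.*

Let $v$ meet $p$ heavy and $q$ light edges, so $2p+q\le5$. A colouring of $G-v$ does not extend to $v$, so $3p+q\ge6$. Hence $(p,q)$ is $(2,0)$, $(2,1)$ or $(1,3)$.

Let $vx$ be a heavy edge. Let $vz$ be the other heavy edge if $p=2$, and any light edge at $v$ if $p=1$. If $z=x$, these two edges would form a two-vertex subgraph of potential 2 (when $p=2$), or a proper one of potential 3 (when $p=1$). Both are excluded by Claim 1 and $\rho(G)\ge3$. So $z\ne x$.

Given a colouring $\varphi$ of $G-v$, the edge $vx$ *allows* three colours $a-1,a,a+1$ at $v$. The edge $vz$ *forbids* one colour $b$ if it is light, and three colours $b-1,b,b+1$ if it is heavy. Here $a-\varphi(x)$ and $b-\varphi(z)$ are constants independent of $\varphi$. We may therefore add to $G-v$ a new edge $f=xz$ with the following constraint.

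| $(p,q)$ | Constraint of $f$ | Weight of $f$ | Colours allowed by both $vx$ and $vz$ | Other edges at $v$ |
|---|---|---|---|---|
| $(2,0)$ | $a-b\ne0$ | 1 | at least 1 | none |
| $(2,1)$ | $a-b\notin\{-1,0,1\}$ | 2 | at least 2 | one light |
| $(1,3)$ | $a-b\notin\{-1,0,1\}$ | 2 | 3 | two light |

The last two columns show that any colouring of $G-v+f$ would extend to $G$. So $G-v+f$ contains a critical subgraph $K$. It contains $f$, since $G-v$ is colourable, and $\rho(K)\le2$ by the choice of $G$. Then $H=K-f$ is a subgraph of $G-v$ containing $x$ and $z$, and Claim 1 gives
$$4\le\rho(H)\le2+w(f).$$
This rules out $(2,0)$, and shows that $\rho(H)=4$. In the case $(2,1)$, adding $v$, $vx$ and $vz$ to $H$ gives a subgraph of potential 3. It is proper because it misses the light edge at $v$, so it contradicts Claim 1.

Thus $(p,q)=(1,3)$, and the three choices of the edge $vz$ give subgraphs $H_1,H_2,H_3$. For $i\ne j$, add $v$ and the edges $vx,vz_i,vz_j$ to $H_i\cup H_j$. The result misses the third light edge at $v$, and has potential $7-\rho(H_i\cap H_j)$. By Claim 1, $\rho(H_i\cap H_j)\le3$. By Claim 1 again, $H_i\cap H_j$ is the single vertex $x$. This proves Claim 2.

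**Counting.** Give each vertex $v$ the charge $d(v)$. The total charge is $2w(G)<6|V(G)|$. Let each vertex with $d(v)=5$ take one unit from the other end of its heavy edge. Some vertex $x$ ends with charge at most 5. Let $S$ be the set of vertices that took a unit from $x$. By Claim 2, a vertex that loses nothing ends with at least 6, so $S\ne\emptyset$.

Let each edge at $x$ *cost* its weight, except that the $|S|$ heavy edges from $x$ to $S$ cost only 1. The total cost is $d(x)-|S|\le5$.

Fix $v\in S$, with $z_i$ and $H_i$ as in Claim 2. Let $c_i$ be the total cost of the edges of $H_i$ at $x$. The $H_i$ are edge-disjoint and avoid $vx$, so
$$c_1+c_2+c_3\le4. \tag{1}$$

Suppose $c_i\le1$. Then $H_i$ has at most one edge at $x$, so $\rho(H_i-x)\le4-3+2=3$. By Claim 1, $H_i-x$ is the single vertex $z_i$. As $\rho(H_i)=4$, the graph $H_i$ is a heavy edge $xz_i$. This edge must cost 1, so $c_i=1$ and $z_i\in S$.

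Hence every $c_i$ is at least 1, with equality only if $z_i\in S$. By (1), at least two of the three light edges at $v$ lead to $S$.

This holds for every $v\in S$, so at least $|S|$ light edges have both ends in $S$. Take exactly $|S|$ of them, together with the $|S|$ heavy edges from $x$ to $S$. They form a subgraph on $S\cup\{x\}$ of potential
$$3(|S|+1)-|S|-2|S|=3.$$
This subgraph is proper, because at least $3|S|/2$ light edges of $G$ meet $S$. This contradicts Claim 1. ∎

## 3. Proof of Theorem 1

Regard a loopless signed graph as a constraint graph in which every edge is heavy, by requiring
$$
\varphi(u)-\varphi(v)\in
\begin{cases}
\{2,3,4\}&\text{if $uv$ is positive},\\
\{-1,0,1\}&\text{if $uv$ is negative}.
\end{cases}
\tag{2}
$$
If $\mathbb Z_6$ is spaced evenly on a circle of circumference 3, such a colouring is a circular 3-colouring in the sense of [11]. Switching at $v$ corresponds to adding 3 to $\varphi(v)$, so it does not affect colourability.

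### A colouring exists

Suppose some signed bipartite plane graph $G$ of negative girth at least 6 has no colouring. Choose one with $|V|+|E|$ least. Then $G$ is critical, so it is connected and every vertex meets at least two edges. It is also simple, since parallel edges would have the same sign and hence impose the same constraint.

Lemma 2 gives $2|E|\ge3|V|-2$. If every face had length at least 6, Euler's formula would give $2|E|\le3|V|-6$. So some face is shorter. As $G$ is simple and bipartite with minimum degree at least 2, this face is bounded by a 4-cycle $v_1v_2v_3v_4$. The cycle is positive, so after switching we may assume that all four of its edges are positive.

Identify $v_1$ and $v_3$ across the face. The result is a smaller signed bipartite plane graph. It has no colouring, since one would lift to $G$. By minimality it contains a negative cycle of length at most 4. As $G$ has no such cycle, $G$ contains a negative $v_1$–$v_3$ path $P$ of length at most 4. In the same way, $G$ contains a negative $v_2$–$v_4$ path $Q$ of length at most 4.

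The ends of $P$ and $Q$ alternate around a face, so the two paths share a vertex $u$. Split $P$ at $u$ into $R_1,R_3$, and split $Q$ at $u$ into $R_2,R_4$, where $R_i$ joins $u$ to $v_i$ and may be trivial. Then $R_1$ and $R_3$ have opposite signs, and so do $R_2$ and $R_4$.

Exchanging the indices 2 and 4 if necessary, we may assume that $R_1$ and $R_2$ have opposite signs. Then so do $R_3$ and $R_4$. The closed walk formed by $R_1$, $v_1v_2$, $R_2$ and the closed walk formed by $R_3$, $v_3v_4$, $R_4$ are therefore both negative. Their lengths sum to at most $4+4+2=10$, although each has length at least 6. This is a contradiction.

### From a colouring to a homomorphism

Let $G$ be as in Theorem 1, with bipartition $(A,B)$, and let $\varphi$ be a colouring. Switch at every vertex of odd colour and add 3 to its colour. All colours are now even, say $\varphi(v)=2i(v)$ with $i(v)\in\mathbb Z_3$. By (2), an edge $uv$ is now negative exactly when $i(u)=i(v)$.

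Map each $u\in A$ to $x_{i(u)}$ and each $v\in B$ to $y_{i(v)}$. This sends every edge of the switched graph to an edge of $(K_{3,3},M)$ of the same sign. Since switching preserves the signs of closed walks, it is a homomorphism from the original signed graph.

### The girth condition is best possible

Replace each edge $uv$ of $K_4$ by two $u$–$v$ paths of length 2, one positive and one negative. The resulting signed graph is connected, bipartite and planar, and has negative girth 4.

A homomorphism to $(K_{3,3},M)$ would send the four original vertices into one part of $K_{3,3}$. Two of them would have the same image. The negative 4-cycle through these two would then map to a closed walk that uses each edge an even number of times. Such a walk is positive, so no homomorphism exists. ∎
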